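\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Xh}{X^{\rm hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Exact Asymptotics of the Super Efimov Energy Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three spinless fermions in the plane have infinitely many bound states when their radial pair potential is at a zero energy p-wave resonance. This is the super Efimov effect. Earlier rigorous work gives the leading term of the eigenvalue counting function. We determine the individual energies up to a factor that tends to one. For each of the angular momenta $\pm1$ we prove that $E_n=-E_*\exp(-2e^{3\pi n/4+\theta})\,[1+O(e^{-3\pi n/4})]$, and we show that all other angular momenta together carry finitely many negative levels. This establishes the double exponential law predicted by Nishida, Moroz and Son. We also compute its prefactor: $E_*=4e^{224/73-2\gamma}(3/4)^{1060/73}r_e^{-2}$, where $r_e$ is the two-body effective range and $\gamma$ is Euler's constant. The potential may change sign, and it need only be bounded and $O(|x|^{-\rho})$ for some $\rho>2$.
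\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Three particles in $\R^3$ with resonant short-range interactions can have infinitely many bound states although no pair is bound. Efimov \cite{efimov} discovered this and predicted that the energies approach a geometric progression. Yafaev \cite{yafaev} proved that the number of levels is infinite, and the leading term of their counting function was found in \cite{sobolev,tamura93}. The geometric law for the individual levels is a finer statement. It has been proved in models with zero-range interactions, see \cite{fft,bft} and the references there.

Nishida, Moroz and Son \cite{nms} predicted a two-dimensional relative of this effect. According to their renormalization group analysis, three spinless fermions at a p-wave resonance have two series of bound states, with angular momenta $\pm1$ and energies
\begin{equation}\label{nmslaw}
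E_n\propto-\exp\bigl(-2e^{3\pi n/4+\theta}\bigr),\qquad n\to\infty ,
\end{equation}
where $\theta$ depends on the interaction. Let $N_z$ be the number of levels below $-z^2$. For bounded, nonpositive, exponentially decaying potentials Gridnev \cite{gridnev} proved that
\begin{equation}\label{old}
N_z=\Bigl(\frac{8}{3\pi}+o(1)\Bigr)\ln|\ln z^2|,\qquad z\to0 .
\end{equation}
Tamura \cite{tamura19} later relaxed the conditions on the potential (we rely on the account of that paper in \cite{bbv}). To our knowledge nothing beyond the leading term (\ref{old}) has been proved.

There is a wide gap between (\ref{old}) and (\ref{nmslaw}). With levels counted in pairs, (\ref{old}) says that $\ln|\ln|E_n||=3\pi n/4+o(n)$. It does not show that $\theta$ exists. Even an error $o(1)$ in the double logarithm would leave $E_n$ undetermined by an unbounded factor. In this paper we prove (\ref{nmslaw}) in its literal sense: the ratio of the two sides converges, and it does so exponentially fast in $n$. The limit is an explicit universal number divided by the square of the two-body effective range. We have not found this constant in the literature. In particular, the remainder $o(\ln|\ln z^2|)$ in (\ref{old}) is replaced by $O(1)$.

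Our starting point is the symmetrized Faddeev equation, as in \cite{yafaev,sobolev,gridnev}. The first-order system with frequency $4/3$ that describes it in the leading logarithmic approximation is also known \cite{lcg,nms,gridnev}. The earlier proof compares counting functions of compact operators, which does not resolve single levels, so we proceed differently. We construct an exact solution of the Faddeev equation at zero energy and find its phase, including the first correction. Inserting this solution into the equation at energy $-z^2$ gives an accurate approximate eigenfunction whenever $z$ satisfies a scalar quantization condition. Separately, we bound $N_z$ from above with a bounded remainder. The constructed levels saturate this bound, so only finitely many levels can have been missed. No assumption about three-body bound states or resonances at zero energy is needed.

We use the following notation. Scalar products are antilinear in the first argument, and $|\xi\rangle\langle\xi'|$ is the operator $\xi\langle\xi',\cdot\rangle$. The Hilbert--Schmidt norm is $\|\cdot\|_{HS}$, and the Fourier transform is unitary. The polar angle of $q\in\R^2$ is $\varphi_q$, and $q^2=|q|^2$. The letters $C,c$ denote positive constants that do not depend on $z$, $n$ or the momenta. The space $C^{1,\delta}$ consists of bounded functions whose gradient is bounded and H\"older continuous of order $\delta$.

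\section{Main Result}\label{sec:2}

Let the fermions have positions $r_1,r_2,r_3\in\R^2$ and take $\hbar^2/m=1$. The pair potential $v$ is a real radial Borel function, of arbitrary sign, such that
\begin{equation}\label{decay}
|v(x)|\le C(1+|x|)^{-\rho}\quad\text{for some }\rho>2 .
\end{equation}
In the Jacobi coordinates $x=r_2-r_3$, $y=(2r_1-r_2-r_3)/\sqrt3$ the kinetic energy of the relative motion is $H_0=-\Delta_x-\Delta_y$. The exchange of particles 2 and 3 is the reflection $x\to-x$. The cyclic permutations act as $\Pi^{\pm1}$, where
\[
(\Pi\psi)(x,y)=\psi\bigl(-\tfrac12x+\tfrac{\sqrt3}2y,\,-\tfrac{\sqrt3}2x-\tfrac12y\bigr).
\]
We consider
\[
H=H_0+\sum_{j=0}^2\Pi^jv(x)\Pi^{-j}
\]
on the space of antisymmetric functions, that is, of $\psi\in L^2(\R^4)$ that are odd in $x$ and satisfy $\Pi\psi=\psi$. This space is the sum of the $H$-invariant subspaces $\mathcal H_L$, $L\in\mathbb Z$, on which a simultaneous rotation of $x$ and $y$ by an angle $\varphi$ multiplies $\psi$ by $e^{iL\varphi}$. Complex conjugation commutes with $H$ and maps $\mathcal H_L$ onto $\mathcal H_{-L}$. By $N_z$ we mean the dimension of the spectral subspace of $H$ for $(-\infty,-z^2)$.

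Let $\hh$ be the space of odd functions in $L^2(\R^2)$. As in \cite{gridnev}, the potential is called \emph{tuned to the zero energy p-wave resonance} if $-\Delta+v\ge0$ on $\hh$, whereas $-\Delta+(1+\varepsilon)v$ has negative spectrum on $\hh$ for every $\varepsilon>0$. In that case the zero energy equation has a solution $f(|x|)\cos\varphi_x$ with bounded $f(r)=r^{-1}+O(r^{1-\rho})$, see Lemma~\ref{lem:res}. The effective range $r_e$ is defined by
\begin{equation}\label{range}
\int_0^Rf(r)^2\,r\,dr=\ln(R/r_e)+o(1),\qquad R\to\infty .
\end{equation}
With Euler's constant $\gamma$ we put
\begin{equation}\label{constants}
\Lambda=\frac{2e^{-\gamma}}{r_e},\qquad c_*=\frac{112-530\ln(4/3)}{73}\approx-0.5544,\qquad E_*=\Lambda^2e^{2c_*}\approx\frac{0.416}{r_e^2}.
\end{equation}

\begin{theorem}\label{th:1}
Let $v$ satisfy (\ref{decay}) and be tuned to the zero energy p-wave resonance. Then the negative spectrum of $H$ is discrete, and the following holds.

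(a) On each of $\mathcal H_{1}$ and $\mathcal H_{-1}$ the operator $H$ has the same infinite sequence of negative eigenvalues $E_1\le E_2\le\cdots$, counted with multiplicity. There is $\theta\in\R$ such that
\begin{equation}\label{main}
E_n=-E_*\exp\bigl(-2e^{3\pi n/4+\theta}\bigr)\Bigl[1+O\bigl(e^{-3\pi n/4}\bigr)\Bigr],\qquad n\to\infty .
\end{equation}

(b) On $\bigoplus_{L\ne\pm1}\mathcal H_L$ the negative spectral subspace of $H$ is finite-dimensional.

(c) $N_z=\frac8{3\pi}\ln|\ln z^2|+O(1)$ as $z\to0$.
\end{theorem}

\begin{remark}
Eliminating $\theta$ from (\ref{main}) gives a relation between consecutive levels that contains only two-body data:
\[
|E_{n+1}|/E_*=\bigl(|E_n|/E_*\bigr)^{\exp(3\pi/4)}\bigl[1+O(e^{-3\pi n/4})\bigr].
\]
\end{remark}

\begin{remark}
The value of $c_*$ can be compared with Table II of \cite{nms}. This comparison is not part of the proof, and the separable potential used there is not covered by Theorem~\ref{th:1}. The table lists $l_n=\ln\ln(\Lambda'/\sqrt{|E_n|})$, where $\Lambda'$ is a cutoff. Matching the two-body amplitude of \cite{nms} with (\ref{lambda}) below gives $\Lambda=e^{-\gamma/2}\Lambda'$. For $n=1,\dots,5$ the numbers $l_n-3\pi n/4$ are $0.414$, $0.366$, $0.361$, $0.360$, $0.360$. The numbers $\ln(e^{l_n}-\gamma/2+c_*)-3\pi n/4$, which (\ref{main}) predicts to converge much faster, are $0.360$, $0.360$, $0.361$, $0.360$, $0.360$.
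\end{remark}

The hypotheses of Theorem~\ref{th:1} are in force from now on. We fix $\delta\in(0,1/2)$ with $2+2\delta<\rho$ and set $\beta=\delta/3$. We begin with the two-body problem; threshold expansions of this kind go back to \cite{ks}. Let $\mathcal D$ be the completion of the odd functions of $C_0^\infty(\R^2)$ in the norm $\|\nabla u\|$, and let $h[u]=\int(|\nabla u|^2+v|u|^2)dx$.

\begin{lemma}\label{lem:res}
The form $h$ is nonnegative on $\mathcal D$. The solutions $u\in\mathcal D$ of $-\Delta u+vu=0$ are the linear combinations of $u_j=f(|x|)x_j/|x|$, $j=1,2$. Here $f$ is real and bounded, $f(r)=r^{-1}+O(r^{1-\rho})$ at infinity, and $-\int x_kvu_j\,dx=2\pi\delta_{jk}$.
\end{lemma}

\begin{proof}
An odd function has zero mean on circles, so $\||x|^{-1}u\|\le\|\nabla u\|$. By (\ref{decay}) and Rellich's theorem the form $\int v|u|^2$ is compact on $\mathcal D$. The tuning means that its infimum on the unit sphere of $\mathcal D$ is $-1$. Hence $h\ge0$, and the null space of $h$, which is the space of solutions, is nontrivial. The form splits over angular harmonics, and $h[fe^{il\varphi}]>h[fe^{i\varphi}]\ge0$ if $|l|\ge3$ and $f\neq0$. Thus only $l=\pm1$ occur.

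The radial part $f$ of a solution is bounded, because $|f|^2\le\int(|f'|^2+r^{-2}|f|^2)r\,dr$. Therefore
\[
f(r)=-\frac12\int_0^\infty\frac{\min(r,s)}{\max(r,s)}\,v(s)f(s)\,s\,ds .
\]
If $f=O(r^{-a})$ with $0\le a<1$, this equation gives $f=O(r^{-\min(1,a+2\delta)})$. After finitely many steps we get $f=O(1/r)$, and then
\[
f(r)=\frac{f_\infty}r+\frac12\int_r^\infty\Bigl(\frac{s^2}r-r\Bigr)v(s)f(s)\,ds,\qquad f_\infty=-\frac12\int_0^\infty s^2v(s)f(s)\,ds .
\]
If $f_\infty=0$, this Volterra equation forces $f=0$ for large $r$, hence for all $r$. So the normalization $f_\infty=1$ determines $f$, and the remaining claims follow.
\end{proof}

Write $v=-\sigma w^2$, where $w=|v|^{1/2}$ and $\sigma=-1$ on $\{v>0\}$, $\sigma=1$ elsewhere. Let $\nu$ be multiplication by $(1+|x|)^{-1}$. Define $b(p)\in\hh$ by $b(p)(x)=(2\pi)^{-1}w(x)\sin(p\cdot x)$, so that $\widehat{w\xi}(p)=-i\langle b(p),\xi\rangle$ for $\xi\in\hh$. Since $\int|v|(1+|x|)^{2\delta}dx<\infty$,
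\begin{equation}\label{breg}
\|b(p)\|\le C,\qquad\|b(p)-b(p')\|\le C|p-p'|^\delta,\qquad\nu b\in C^{1,\delta}(\R^2;\hh),\qquad b(0)=0 .
\end{equation}
For $\kappa\ge0$ the Birman--Schwinger operator on $\hh$ is
\[
k(\kappa)=w(-\Delta+\kappa^2)^{-1}w=\int\frac{|b(p)\rangle\langle b(p)|}{p^2+\kappa^2}\,dp .
\]
It is compact: the region $|p|<R$ gives a trace class operator, and the rest has norm at most $\|v\|_\infty R^{-2}$. We set
\[
D(\kappa)=\sigma-k(\kappa),\qquad W(\kappa)=k(0)-k(\kappa)\ge0 .
\]
If $D(\kappa)\xi=0$, then $u=(-\Delta+\kappa^2)^{-1}w\xi$ solves $(-\Delta+v+\kappa^2)u=0$ and $\xi=\sigma wu$, and conversely. Hence $D(\kappa)$ is invertible for $\kappa>0$. On every half-line $\kappa\ge c>0$ the inverse and its derivative in $\kappa^2$ are bounded. Moreover $\ker D(0)=\Ran\iota$, where
\[
\iota:\mathbb C^2\to\hh,\qquad\iota F=\sigma w(F_1u_1+F_2u_2).
\]
Since $w\in L^2$ and $|u_j|\le C(1+|x|)^{-1}$, the operator $\nu^{-1}\iota$ is bounded. By (\ref{breg}) and Lemma~\ref{lem:res},
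\begin{equation}\label{ib}
\iota^*b(p)=p+O(|p|^{1+\delta}),\qquad\nabla\bigl(\iota^*b(p)-p\bigr)=O(|p|^\delta).
\end{equation}
For small $\kappa$ the compression of $D(\kappa)$ to $(\Ran\iota)^\perp$ is invertible. Let $G(\kappa)$ be its inverse, extended by zero, and let $B=GW\iota$. The matrices $\lambda_0=\iota^*W\iota$ and $\lambda=\lambda_0-\iota^*WGW\iota$ are real, symmetric and commute with rotations, so they are scalars.

\begin{lemma}\label{lem:two}
For small $\kappa>0$ we have $\|W\iota\|\le C\kappa^{1+\delta}$ and
\begin{gather}
\lambda(\kappa)=\pi\kappa^2\bigl[\ln(\Lambda/\kappa)+O(\kappa^\delta)\bigr],\label{lambda}\\
\|G\|+\|\kappa G'\|\le C,\qquad\|B\|+\|\kappa B'\|\le C\kappa^{1+\delta},\qquad|\kappa\lambda'|\le C\lambda .\label{GB}
\end{gather}
The expansion (\ref{lambda}) holds for $\lambda_0$ as well. For all $\xi\in\hh$ and $\ba\in\mathbb C^2$,
\begin{equation}\label{schur}
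D\bigl[G\xi+\lambda^{-1}(\iota-B)\ba\bigr]-\xi=\iota(\iota^*\iota)^{-1}\bigl[\ba-(\iota-B)^*\xi\bigr].
\end{equation}
In particular $D^{-1}=G+\lambda^{-1}(\iota-B)(\iota-B)^*$.
\end{lemma}

\begin{proof}
We have $W=\int\kappa^2p^{-2}(p^2+\kappa^2)^{-1}|b(p)\rangle\langle b(p)|\,dp$. Applying $\kappa\partial_\kappa$ multiplies the integrand by a number in $[0,2]$. Thus (\ref{breg}) and (\ref{ib}) give
\[
\|W\|+\|\kappa W'\|\le C\kappa^{2\delta},\qquad\|W\iota\|+\|\kappa W'\iota\|\le C\kappa^{1+\delta},\qquad0\le\kappa\lambda_0'\le2\lambda_0 .
\]
The bounds on $G$ and $B$ follow. Also $\lambda-\lambda_0$ and $\kappa(\lambda-\lambda_0)'$ are $O(\kappa^{2+2\delta})$. So for (\ref{lambda}) and (\ref{GB}) it remains to expand $\lambda_0$.

Write $\hat u_1(p)=-ig(|p|)\cos\varphi_p$. Since $-\Delta u_1=-vu_1$, (\ref{ib}) gives $g(s)=s^{-1}(1+O(s^\delta))$ near $0$, and
\[
\lambda_0=\pi\kappa^2\int_0^\infty\frac{s^2g(s)^2}{s^2+\kappa^2}\,s\,ds .
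\]
Compare $f$ with the function $f_0$ equal to $1/r$ for $r>1$ and to $0$ otherwise. Its transform is $g_0(s)=J_0(s)/s$. For $g_0$ the last integral equals $I_0(\kappa)K_0(\kappa)=\ln(2/\kappa)-\gamma+O(\kappa)$, see \cite[6.541.1]{gr}. The two integrals differ by $\int(g^2-g_0^2)s\,ds+O(\kappa^\delta)$. For some $a<2$ we have $f-f_0\in L^a\cap L^2$ and $g+g_0\in L^a+L^2$, as radial functions on $\R^2$. Hence Parseval's identity applies, and by (\ref{range})
\[
\int_0^\infty(g^2-g_0^2)s\,ds=\int_0^\infty(f^2-f_0^2)r\,dr=-\ln r_e .
\]
This proves (\ref{lambda}). Finally, $D\iota=W\iota$ and the definition of $G$ give $D(\iota-B)=\lambda\iota(\iota^*\iota)^{-1}$ and $DG=1-\iota(\iota^*\iota)^{-1}(\iota-B)^*$. This is (\ref{schur}).
\end{proof}

Replacing $v(x)$ by $s^2v(sx)$ multiplies $\Lambda$ by $s$ and the spectrum of $H$ by $s^2$. We may therefore assume that $\Lambda=1$. Throughout we write
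\[
\kappa=\sqrt{q^2+z^2},\qquad t=\ln(1/|q|),\qquad t_\kappa=\ln(1/\kappa),\qquad T=\ln(1/z),
\]
and $\kappa',t'$ for the same quantities built from $q'$. We fix $r_*>0$ so small that for $\kappa\le2r_*$ Lemma~\ref{lem:two} applies, $t_\kappa\ge2$, and $\lambda(\kappa)\ge\kappa^2t_\kappa$. We always take $z<r_*$.

We turn to three particles. The Fourier transform in $y$ identifies the functions that are odd in $x$ with $\KK=L^2(\R^2,dq;\hh)$. The projection $S=(1+\Pi+\Pi^{-1})/3$ maps $\KK$ onto the antisymmetric functions, and on these $H=H_0-3Sw\sigma w$. With $R_z=(H_0+z^2)^{-1}$, the Faddeev operator on $\KK$ is
\begin{equation}\label{Q}
Q(z)=\sigma-3wSR_zw=D(\kappa)-X_z,\qquad X_z=w(\Pi+\Pi^{-1})R_zw .
\end{equation}
For $\phi\in\KK$ the function $\psi=R_zSw\phi$ is antisymmetric and lies in the domain of $H$. It satisfies
\begin{equation}\label{HQ}
3w\psi=(\sigma-Q(z))\phi,\qquad(H+z^2)\psi=Sw\sigma Q(z)\phi .
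\end{equation}
The terms $\Pi$ and $\Pi^{-1}$ contribute equally to the form of $X_z$ on $\KK$, since the reflection $x\to-x$ interchanges them. In momentum space $\Pi$ takes the argument $(p,q)$ to $(p',q')$, where $p=-(q+2q')/\sqrt3$ and $p'=(2q+q')/\sqrt3$. Changing variables from $p$ to $q'$ shows that $X_z$ has the operator-valued kernel
\begin{equation}\label{X}
X_z(q,q')=-2\,\frac{\bigl|b\bigl((q+2q')/\sqrt3\bigr)\bigr\rangle\bigl\langle b\bigl((2q+q')/\sqrt3\bigr)\bigr|}{q^2+q'^2+q\cdot q'+3z^2/4}.
\end{equation}
We use this formula also for $z=0$. By (\ref{ib}), the leading part of $\iota^*X_0\iota$ at small momenta is the matrix
\[
\Xh(q,q')=-\frac23\,\frac{(q+2q')(2q+q')^{\top}}{q^2+q'^2+q\cdot q'},\qquad\Xh(q,0)=-\frac43\,\frac{qq^{\top}}{q^2}.
\]
For a kernel $A$ we let $\|A(\cdot,q')\|_2$ be the $L^2(dq)$ norm of $\|A(q,q')\|$. All kernels below have values of bounded rank, so the square integrable ones define Hilbert--Schmidt operators. An estimate with a factor $\nu$ implies the same estimate with $\iota$ on the right or $\iota^*$ on the left in its place.

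\begin{lemma}\label{lem:ker}
Let $m=|q|+|q'|$, $m_1=\min(1,m)$ and $0\le z<r_*$.

(i) The norms of $X_z(q,q')$, $\nu X_z(q,q')$, $X_z(q,q')\nu$ and $\nu X_z(q,q')\nu$ are at most $Cm^{-2}$ times $m_1^{2\delta}$, $m_1^{1+\delta}$, $m_1^{1+\delta}$ and $m_1^2$, respectively. For $X_0-X_z$ the same bounds hold with an extra factor $z^2/(m^2+z^2)$.

(ii) For $|q'|\le1$,
\[
\bigl\|[X_z(q,q')-X_z(q,0)]\nu\bigr\|\le C\frac{\min(|q|,|q'|)^\delta}{|q|(1+|q|)},\qquad\bigl\|[X_z(\cdot,q')-X_z(\cdot,0)]\nu\bigr\|_2\le C|q'|^{2\beta}.
\]

(iii) With $d=\min(1,|q'|/|q|)$,
\[
\bigl\|\nu[X_0(q,q')-X_0(q,0)]\nu\bigr\|\le Cd,\qquad\bigl\|\nu[X_0(q,q')+X_0(q,-q')-2X_0(q,0)]\nu\bigr\|\le Cd^{1+\delta}.
\]

(iv) For $|q|,|q'|\le1$ the difference $\mathcal E=\iota^*X_0\iota-\Xh$ satisfies $|\mathcal E(q,q')|\le Cm^\delta$ and
\[
|\mathcal E(q,q')-\mathcal E(q,0)-\mathcal E(0,q')|\le C\min(|q|,|q'|)^\delta .
\]

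(v) $X_0$ is a compact self-adjoint operator on $\KK$, and $\|X_0-X_z\|_{HS}\le Cz^{2\delta}$.
\end{lemma}

\begin{proof}
The denominator in (\ref{X}) is comparable to $m^2+z^2$, so (i) follows from (\ref{breg}). For $|q'|>|q|/2$, (i) implies the pointwise bounds in (ii) and (iii). For $|q'|\le|q|/2$ we vary the three factors in (\ref{X}) one at a time. A factor $b$ changes by $O(|q'|^\delta)$, a factor $\nu b$ by $O(|q'|)$, and the reciprocal denominator by $O(|q'||q|^{-3})$. This gives the first bounds in (ii) and (iii). The second bound in (ii) follows by integration, as $2\beta<\delta$. By (\ref{breg}) the function $s\mapsto\nu X_0(q,|q|s)\nu$ is bounded in $C^{1,\delta}$ on the disc $|s|\le1/2$, uniformly in $q$. This gives the second bound in (iii).

By (\ref{ib}), $|\mathcal E|\le Cm^\delta$ and $|\nabla\mathcal E|\le Cm^{\delta-1}$. So if $|q'|\le|q|$, both $\mathcal E(q,q')-\mathcal E(q,0)$ and $\mathcal E(0,q')$ are $O(|q'|^\delta)$. The case $|q|\le|q'|$ is symmetric, and (iv) follows.

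For $z>0$ the part of $X_z$ with $|q|,|q'|\le R$ is Hilbert--Schmidt by (i). The rest has norm at most $4\|v\|_\infty R^{-2}$, because $H_0\ge q^2$. Hence $X_z$ is compact. The bound on $X_0-X_z$ follows from (i) and completes the proof of (v).
\end{proof}

Theorem~\ref{th:1} rests on two results, which we state with $\Lambda=1$.

\begin{theorem}\label{th:2}
There are $\theta\in\R$ and, for all large $n$, numbers $z_n>0$ and unit vectors $\psi_n\in\mathcal H_1$ in the domain of $H$ such that
\begin{gather}
\ln(1/z_n)=e^{3\pi n/4+\theta}-c_*+O(e^{-3\pi n/4}),\label{zn}\\
\|(H+z_n^2)\psi_n\|^2\le Cz_n^4e^{-3\pi n/4},\qquad|\langle\psi_n,(H+z_n^2)\psi_n\rangle|\le Cz_n^2e^{-3\pi n/4}.\label{quasi}
\end{gather}
\end{theorem}

\begin{theorem}\label{th:3}
For all small $z>0$ we have $N_z\le\frac8{3\pi}\ln\ln(1/z)+C$.
\end{theorem}

They are proved in Sections~\ref{sec:3} and \ref{sec:4}, respectively.

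\begin{proof}[Proof of Theorem~\ref{th:1}]
By Theorem~\ref{th:3} the negative spectrum is discrete. By the first bound in (\ref{quasi}), $H$ has on $\mathcal H_1$ an eigenvalue $\tilde E_n=-z_n^2(1+o(1))$ for each large $n$. These are distinct for large $n$, since $z_{n+1}/z_n\to0$. Choose one eigenvector for each. Its complex conjugate is an eigenvector in $\mathcal H_{-1}$. By (\ref{zn}), the number of all these eigenvectors with energy below $-z^2$ is $\frac8{3\pi}\ln\ln(1/z)+O(1)$. Comparison with Theorem~\ref{th:3} shows that they span a subspace of finite codimension in the negative spectral subspace of $H$. This proves (b) and (c). It also shows that $E_n=\tilde E_{n+j}$ for a fixed integer $j$ and all large $n$.

It remains to sharpen the position of $\tilde E_n$, which we do by the Kato--Temple argument \cite{kato}. For large $n$ every point $E\ne\tilde E_n$ of the spectrum of $H$ on $\mathcal H_1$ now satisfies $|E+z_n^2|\ge z_n^2/2$. Hence $|E-\tilde E_n|\le4z_n^{-2}(E+z_n^2)^2$ on the whole of that spectrum. By the spectral theorem and (\ref{quasi}),
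\[
|\tilde E_n+z_n^2|\le|\langle\psi_n,(H+z_n^2)\psi_n\rangle|+4z_n^{-2}\|(H+z_n^2)\psi_n\|^2\le Cz_n^2e^{-3\pi n/4}.
\]
Together with (\ref{zn}) this gives (\ref{main}), once $3\pi j/4$ is absorbed into $\theta$.
\end{proof}

\section{Spectral asymptotics of the resonant series}\label{sec:3}

We work with functions $\Psi:\R^2\to\hh$ that have the symmetries
\begin{equation}\label{sym}
\Psi(O_\varphi q)(O_\varphi x)=e^{i\varphi}\Psi(q)(x),\qquad\Psi(\bar q)(\bar x)=\overline{\Psi(q)(x)} .
\end{equation}
Here $O_\varphi$ is the rotation by $\varphi$, and a bar over a vector denotes reflection in the first axis. These functions form a real vector space, and the scalar product of two of them is real. All operators below preserve this space, because they are real and covariant under $O(2)$. Put $\epsilon_\pm=(1,\pm i)^\top/\sqrt2$. If $\Psi$ satisfies (\ref{sym}), then $\iota^*\Psi$ and $B^*\Psi$ have the form
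\begin{equation}\label{comp}
a_1(t)\,\epsilon_++a_2(t)\,e^{2i\varphi_q}\epsilon_-\qquad\text{with real }a_1,a_2 .
\end{equation}
Such a function is even in $q$. If it has a limit as $q\to0$, the limit is a real multiple of $\epsilon_+$.

Let $\YY$ be the real Hilbert space of functions satisfying (\ref{sym}) for which
\[
\|\Psi\|_\YY^2=\|\Psi\|_\KK^2+\int_{|q|<r_*}|q|^{2\beta-2}|\iota^*\Psi(q)|^2dq<\infty .
\]
For $\Psi\in\YY$ we decompose $\phi(q)=D(|q|)^{-1}\Psi(q)$ as $\phi=\iota F+\phi^\circ$. For $|q|\ge r_*$ we set $F=0$. For $|q|<r_*$ we follow Lemma~\ref{lem:two} and set
\begin{equation}\label{aF}
\ba=(\iota-B)^*\Psi,\qquad F=\ba/\lambda,\qquad\phi^\circ=G\Psi-BF,
\end{equation}
with $B,G,\lambda$ evaluated at $|q|$. By (\ref{lambda}) and (\ref{GB}),
\begin{equation}\label{Fnorm}
\|\phi^\circ\|_\KK+\bigl\|t|q|^{1+\beta}F\bigr\|_{L^2}\le C\|\Psi\|_\YY .
\end{equation}
Formally the zero energy Faddeev equation is $\Psi=X_0\phi$. However, $F$ need not be integrable at the origin. We therefore replace $\int F\,dq$ by $\alpha\epsilon_+$, where $\alpha\in\R$ is a new unknown, and study
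\begin{equation}\label{zero}
\Psi=\mathcal T\Psi+\alpha\zeta,\qquad\mathcal T\Psi=X_0\phi^\circ+\int[X_0(\cdot,q')-X_0(\cdot,0)]\iota F(q')\,dq',\qquad\zeta=X_0(\cdot,0)\iota\epsilon_+ .
\end{equation}

\begin{lemma}\label{lem:comp}
The operator $\mathcal T$ is compact on $\YY$, and $0\ne\zeta\in\YY$. Every solution $(\Psi,\alpha)\in\YY\oplus\R$ of (\ref{zero}) satisfies, for $|q|<r_*$,
\begin{equation}\label{apriori}
\|\Psi(q)\|\le C|q|^{2\beta-1},\qquad|\ba(q)|\le C|q|^{-\beta},\qquad|\ba(q)-\iota^*\Psi(q)|\le C|q|^{\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The claim on $\zeta$ follows from (\ref{ib}) and Lemma~\ref{lem:ker}(i). In view of (\ref{Fnorm}) and the two terms of the norm in $\YY$, the operator $\mathcal T$ has four blocks. One is $X_0$ on $\KK$, which is compact. The other three have the kernels
\[
|q|^{\beta-1}\iota^*X_0(q,q'),\qquad\frac{[X_0(q,q')-X_0(q,0)]\iota}{t'|q'|^{1+\beta}},\qquad\frac{|q|^{\beta-1}\iota^*[X_0(q,q')-X_0(q,0)]\iota}{t'|q'|^{1+\beta}},
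\]
where a variable that carries a weight is restricted to the disc of radius $r_*$. These are square integrable by parts (i), (ii) and (iii) of Lemma~\ref{lem:ker}, respectively. For the last kernel the integration over $q$ gives $O((t'|q'|)^{-2})$, and $\int^\infty t'^{-2}dt'<\infty$.

Now apply the Cauchy--Schwarz inequality in $q'$ to (\ref{zero}), using (\ref{Fnorm}). By Lemma~\ref{lem:ker}(i),(ii), the two terms of $\mathcal T\Psi(q)$ and $\zeta(q)$ are $O(|q|^{2\delta-1})$, $O(|q|^{\delta-\beta-1})$ and $O(|q|^{\delta-1})$. By (i) and (iii), their images under $\iota^*$ are $O(1)$, $O(|q|^{-\beta})$ and $O(1)$. Since $\|B\|\le C|q|^{1+\delta}$, (\ref{apriori}) follows.
\end{proof}

Next we reduce (\ref{zero}) to an equation in the variable $t\ge t_*=\ln(1/r_*)$. Let $a=(a_1,a_2)^\top$ be the components (\ref{comp}) of $\ba$, and let
\[
\ell(t)=\pi^{-1}e^{2t}\lambda(e^{-t})=t+O(e^{-\delta t}).
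\]
Then $F(q)\,dq=\ba\,dt\,d\varphi_q/(\pi\ell(t))$. In the components (\ref{comp}), the kernel $\Xh$ acts on $F$ as $-\int\mathsf K(t-t')a(t')\,dt'/\ell(t')$. Here, with $r'/r=e^s$,
\[
\mathsf K(s)=\frac1{3\pi}\int_0^{2\pi}\begin{pmatrix}r+2r'e^{-i\varphi}\\r+2r'e^{i\varphi}\end{pmatrix}\begin{pmatrix}2r+r'e^{i\varphi},&(2r+r'e^{-i\varphi})e^{2i\varphi}\end{pmatrix}\frac{d\varphi}{r^2+r'^2+rr'\cos\varphi}.
\]

\begin{lemma}\label{lem:M}
We have $\mathsf K(s)=\mathsf K(-\infty)-\frac43\mathsf J\,1_{s>0}+\mathsf M(s)$, where $|\mathsf M(s)|\le Ce^{-2|s|}$ and
\[
\mathsf K(-\infty)=\frac43\begin{pmatrix}1&0\\1&0\end{pmatrix},\quad\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad M:=\int_\R\mathsf M\,ds=\begin{pmatrix}-2\ln\frac43&-\frac23\\-\frac23&4-14\ln\frac43\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Define $\chi>0$ by $\cosh\chi=2\cosh s$, and let $\eta=e^{-\chi}$. For $j\ge0$ the mean of $\cos(j\varphi)/(\cosh\chi+\cos\varphi)$ over the circle is $(-\eta)^j/\sinh\chi$. Therefore
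\[
\mathsf K_{11}=\frac43-\frac{2\eta}{\sinh\chi},\qquad\mathsf K_{22}=-\frac{2\eta^3}{\sinh\chi},\qquad\mathsf K_{12}(s)=\mathsf K_{21}(-s)=\frac23\,\frac{2e^s-5\eta+2e^{-s}\eta^2}{\sinh\chi}.
\]
This gives the limits at $\pm\infty$ and the decay of $\mathsf M$. The even part of $\mathsf K_{12}$ is $\frac23+(\eta^3-7\eta)/(3\sinh\chi)$. Let $\mathcal I_j=\int_\R\eta^j\,ds/\sinh\chi$. Then $M_{11}=-2\mathcal I_1$, $M_{22}=-2\mathcal I_3$ and $M_{12}=M_{21}=(\mathcal I_3-7\mathcal I_1)/3$. The substitution $\tau=\eta^2$ gives
\[
\mathcal I_1=2\int_0^{7-4\sqrt3}\frac{d\tau}{\sqrt{(7-\tau)^2-48}}=\ln\frac43,\qquad\mathcal I_3-7\mathcal I_1=2\int_0^{7-4\sqrt3}\frac{(\tau-7)\,d\tau}{\sqrt{(7-\tau)^2-48}}=-2 .\qedhere
\]
\end{proof}

Let $(\Psi,\alpha)$ solve (\ref{zero}). Apply $\iota^*$ to this equation and consider the terms as $q\to0$.

By the adjoint of Lemma~\ref{lem:ker}(ii), $\iota^*X_0\phi^\circ(q)$ is a constant plus $O(|q|^{2\beta})$. By Lemma~\ref{lem:ker}(iv) and the bound $|F(q')|\le C|q'|^{-2-\beta}$,
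\[
\int[\mathcal E(q,q')-\mathcal E(q,0)]F(q')\,dq'=\int\mathcal E(0,q')F(q')\,dq'+O(|q|^{2\beta}).
\]
Both constants are real multiples of $\epsilon_+$. Finally, $\iota^*\zeta=-\frac23(\epsilon_++e^{2i\varphi_q}\epsilon_-)+O(|q|^\delta)$. With (\ref{apriori}) and Lemma~\ref{lem:M} we arrive at
\begin{gather}
a(t)=Y(t)-\int_{t_*}^\infty\mathsf M(t-t')\frac{a(t')}{\ell(t')}\,dt'+O(e^{-2\beta t}),\label{red}\\
Y'=\frac4{3\ell}\,\mathsf Ja,\qquad Y_2(t_*)=-\frac23\alpha ,\label{Y}
\end{gather}
where $Y$ is an absolutely continuous function with values in $\R^2$. In particular,
\begin{equation}\label{Y2}
\tfrac32Y_2(t)=2\int_{t_*}^t\frac{a_1(t')}{\ell(t')}\,dt'-\alpha,\qquad\int_{|q|>e^{-t}}F\,dq=\bigl(\alpha+\tfrac32Y_2(t)\bigr)\epsilon_+ .
\end{equation}
To remove the rotation in (\ref{Y}) we introduce $Z(t)=\exp\bigl(-\frac43\mathsf J\int_{t_*}^tdt'/\ell\bigr)Y(t)$. Then $|Z|=|Y|$ and $|Z'|\le C|a-Y|/t$.

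\begin{lemma}\label{lem:amp}
For every solution of (\ref{zero}) the function $a$ is bounded, $a-Y=O(1/t)$, and the limit $Z_\infty=\lim_{t\to\infty}Z(t)$ exists. If $Z_\infty=0$, then $a=O(e^{-2\beta t})$.
\end{lemma}

\begin{proof}
Let $\varrho>0$ be a weight whose logarithm has Lipschitz constant at most $2\beta$, and let $A=\sup\varrho|a|$. From (\ref{red}) and the decay of $\mathsf M$,
\begin{equation}\label{weight}
|a-Y|\le C\Bigl(\frac A{t\varrho(t)}+e^{-2\beta t}\Bigr),\qquad|Z'|\le C\Bigl(\frac A{t^2\varrho(t)}+e^{-2\beta t}\Bigr),
\end{equation}
where $C$ does not depend on $\varrho$.

First take $\varrho=e^{-2\beta\max(t-N,0)}$. Then $A<\infty$ by (\ref{apriori}). Since $\varrho$ is nonincreasing and at most one, integrating $Z'$ from $t_0$ to $t$ gives
\[
\varrho(t)|a(t)|\le|Y(t_0)|+C+CA/t_0,\qquad t\ge t_0 .
\]
Fix $t_0\ge t_*$ with $C/t_0\le1/2$. As $a$ is bounded on $[t_*,t_0]$, we obtain a bound on $A$ that does not depend on $N$. Letting $N\to\infty$ shows that $a$ is bounded. Now (\ref{weight}) with $\varrho=1$ gives $a-Y=O(1/t)$ and $Z'=O(t^{-2})$, so $Z_\infty$ exists.

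If $Z_\infty=0$, take $\varrho=e^{2\beta\min(t,N)}$, which is nondecreasing, and integrate $Z'$ from $t$ to infinity. This gives $\varrho(t)|a(t)|\le C+CA/t$. Again $A$ is bounded independently of $N$, and the claim follows.
\end{proof}

The next lemma is an index count between a weighted space and its dual. The idea is familiar from elliptic theory on manifolds with cylindrical ends \cite{lm}.

\begin{lemma}\label{lem:exist}
Equation (\ref{zero}) has a solution with $Z_\infty\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp} the map $\mathcal L(\Psi,\alpha)=\Psi-\mathcal T\Psi-\alpha\zeta$ from $\YY\oplus\R$ to $\YY$ is Fredholm of index one. Suppose that $Z_\infty=0$ for every element of $\ker\mathcal L$.

Take $(\Psi,\alpha)\in\ker\mathcal L$. By Lemma~\ref{lem:amp}, $F=O(|q|^{2\beta-2})$. Hence $F\in L^1$, and $\tilde\Psi\mapsto\int\langle\phi,\tilde\Psi\rangle dq$ is a bounded functional on $\YY$. Letting $t\to\infty$ in (\ref{Y2}) gives $\int F\,dq=\alpha\epsilon_+$. So (\ref{zero}) becomes $\Psi(q)=\int X_0(q,q')\phi(q')\,dq'$. Apply $\iota^*$ and let $q\to0$. The left side tends to zero. On the right we use Lemma~\ref{lem:ker}(ii) for $\phi^\circ$ and dominated convergence for $\iota F$. We get
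\begin{equation}\label{vanish}
\int\iota^*X_0(0,q')\phi(q')\,dq'=0 .
\end{equation}
Now let $\tilde\Psi\in\YY$, with its associated $\tilde F$ and $\tilde\phi^\circ$. Use $X_0(q,q')^*=X_0(q',q)$ and change the order of integration, which the bounds in the proof of Lemma~\ref{lem:comp} allow. By (\ref{vanish}) the terms containing $X_0(\cdot,0)$ drop out. Thus $\int\langle\phi,\zeta\rangle dq=0$ and
\[
\int\langle\phi,\mathcal T\tilde\Psi\rangle dq=\int\langle\Psi,\tilde\phi^\circ+\iota\tilde F\rangle dq=\int\langle\Psi,D(|q|)^{-1}\tilde\Psi\rangle dq=\int\langle\phi,\tilde\Psi\rangle dq .
\]
So the functional annihilates $\Ran\mathcal L$. It is zero only if $\Psi=0$, and then $\alpha=0$ too. It follows that $\dim\ker\mathcal L\le\operatorname{codim}\Ran\mathcal L$. This contradicts the value of the index.
\end{proof}

For the rest of the section we fix a solution with $|Z_\infty|=1$. For large $t$ write $Y=|Y|\mathbf n(\vartheta)$, where $\mathbf n(\vartheta)=(\cos\vartheta,\sin\vartheta)^\top$ and $\vartheta(t)$ is continuous. We know that $|Y|\to1$ and $Y'=O(1/t)$. Hence $Y/t$ has derivative $O(t^{-2})$. Since also $a/\ell=Y/t+O(t^{-2})$, we have
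\[
|a(t')/\ell(t')-Y(t)/t|\le C(1+|t-t'|)^3t^{-2}.
\]
Inserting this in (\ref{red}) gives $a=Y-t^{-1}MY+O(t^{-2})$. By (\ref{Y}),
\begin{equation}\label{phase}
\vartheta'=\frac4{3\ell}\,\frac{Y\cdot a}{|Y|^2}=\frac4{3t}-\frac{4\mu(\vartheta)}{3t^2}+O(t^{-3}),\qquad\mu(\vartheta)=\mathbf n(\vartheta)\cdot M\mathbf n(\vartheta).
\end{equation}

We now pass to negative energy. For $|q|<r_*$ put
\begin{equation}\label{trial}
F_z=\ba/\lambda(\kappa),\qquad\phi_z^\circ=G(\kappa)\Psi-B(\kappa)F_z,
\end{equation}
with $\ba$ and $\Psi$ unchanged. For $|q|\ge r_*$ put $F_z=0$ and $\phi_z^\circ=D(\kappa)^{-1}\Psi$. The trial function is $\phi_z=\iota F_z+\phi_z^\circ$.

We shall compare values at $\kappa$ and at $|q|$ by the following rule. If $\|A(\kappa)\|+\|\kappa A'(\kappa)\|\le C\kappa^s$, then
\begin{equation}\label{rule}
\|A(\kappa)-A(|q|)\|\le C(z/\kappa)^2(\kappa^s+|q|^s).
\end{equation}
Indeed, for $|q|\ge z$ one integrates $A'$, and for $|q|<z$ the bound is immediate. In the same way
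\begin{equation}\label{rule2}
|1/\lambda(|q|)-1/\lambda(\kappa)|\le C(z/\kappa)^2/\lambda(|q|).
\end{equation}

\begin{lemma}\label{lem:quant}
There are $\theta\in\R$ and numbers $z_n$ satisfying (\ref{zn}) such that
\begin{equation}\label{quant}
\int F_z\,dq=\alpha\epsilon_+\qquad\text{for }z=z_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $\int F_z\,dq=(\alpha+\Delta(T))\epsilon_+$. The function $\Delta$ is real and continuous. By (\ref{Y2}),
\[
\Delta(T)=\frac32Y_2(T)+2\int_{t_*}^\infty P(t)a_1(t)\,dt,\qquad P(t)=\frac{\pi q^2}{\lambda(\kappa)}-\frac{1_{t<T}}{\ell(t)}.
\]
For $t<T/2$ we have $P=O(z)$ by (\ref{rule2}). For $t\ge T/2$ we use $q^2/\kappa^2=(1+e^{2(t-T)})^{-1}$ and $t_\kappa=\min(t,T)+O(e^{-2|t-T|})$. With (\ref{lambda}) these give
\[
P(t)=\frac1T\,\frac{\operatorname{sign}(t-T)}{1+e^{2|t-T|}}+O\bigl(T^{-2}e^{-|t-T|}\bigr)+O\bigl(z^{\delta/2}q^2/\kappa^2\bigr).
\]
In the same region $a_1(t)=Y_1(T)+O((1+|t-T|)/T)$. The leading term of $P$ is odd about $t=T$, so $\int Pa_1\,dt=O(T^{-2})$. Thus
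\[
\Delta(T)=\tfrac32|Y(T)|\sin\vartheta(T)+O(T^{-2}).
\]
By (\ref{phase}), $\vartheta$ is eventually increasing and tends to infinity. For large $n$ the function $\Delta$ therefore changes sign between the points where $\vartheta=\pi n\pm\pi/2$. Let $T_n=\ln(1/z_n)$ be a zero between them. Then $\vartheta(T_n)=\pi n+O(T_n^{-2})$.

Integration of (\ref{phase}) gives, with a constant $\vartheta_0$,
\[
\vartheta(T)=\frac43\ln T+\vartheta_0+\frac43\int_T^\infty\frac{\mu(\vartheta(t))}{t^2}\,dt+O(T^{-2}).
\]
In particular $\vartheta(T_ne^s)=\pi n+4s/3+O(1/T_n)$, uniformly in $s\ge0$. The function $\mu$ is smooth and has period $\pi$. So at $T=T_n$ the last integral equals $T_n^{-1}\int_0^\infty e^{-s}\mu(4s/3)\,ds+O(T_n^{-2})$. By Lemma~\ref{lem:M},
\[
\int_0^\infty e^{-s}\mu(4s/3)\,ds=\frac{41M_{11}+32M_{22}+24M_{12}}{73}=\frac{112-530\ln(4/3)}{73}=c_* .
\]
We conclude that $\pi n=\frac43\ln(T_n+c_*)+\vartheta_0+O(T_n^{-2})$. This is (\ref{zn}) with $\theta=-3\vartheta_0/4$.
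\end{proof}

\begin{lemma}\label{lem:resid}
For $z=z_n$ and large $n$,
\[
\|F_z\|_{L^2}\le\frac C{zT},\qquad\|\phi_z^\circ\|\le C,\qquad\|Q(z)\phi_z\|\le Cz^{2\beta},\qquad\|\nu Q(z)\phi_z\|\le\frac{Cz}T .
\]
\end{lemma}

\begin{proof}
Let $|q|<r_*$. The function $\ba$ is bounded, and $T/t_\kappa\le1+\ln(\kappa/z)\le C(\kappa/z)^{1/2}$. By (\ref{lambda}) and (\ref{rule2}),
\begin{equation}\label{Fz}
|F_z|\le\frac C{T\kappa^2}\Bigl(\frac\kappa z\Bigr)^{1/2},\qquad|F-F_z|\le\frac C{Tq^2}\Bigl(\frac z\kappa\Bigr)^{3/2}.
\end{equation}
Also $\int|F_z|\,dq\le C\ln T$. Using (\ref{apriori}) and the rule (\ref{rule}) for $G$ and for $B/\lambda$, we get
\begin{equation}\label{phiz}
\|\phi_z^\circ(q)\|\le C|q|^{2\beta-1},\qquad\|\phi^\circ(q)-\phi_z^\circ(q)\|\le C(z/\kappa)^2|q|^{2\beta-1}.
\end{equation}
For $|q|\ge r_*$ these two norms are at most $C\|\Psi(q)\|$ and $Cz^2\|\Psi(q)\|$. The first two claims follow.

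By (\ref{zero}) and (\ref{quant}), $Q(z)\phi_z=\Xi_1+\dots+\Xi_5$, where
\begin{gather*}
\Xi_1=D(\kappa)\phi_z-\Psi,\qquad\Xi_2=X_0(\phi^\circ-\phi_z^\circ),\qquad\Xi_3=(X_0-X_z)\phi_z^\circ,\\
\Xi_4=\int[X_0(\cdot,q')-X_0(\cdot,0)]\iota(F-F_z)(q')\,dq',\qquad\Xi_5=(X_0-X_z)\iota F_z .
\end{gather*}
The term $\Xi_1$ vanishes for $|q|\ge r_*$. For $|q|<r_*$, (\ref{schur}) and (\ref{rule}) give
\[
\|\Xi_1(q)\|\le C\|B(\kappa)-B(|q|)\|\,\|\Psi(q)\|\le Cz^{1+\delta}\|\Psi(q)\| .
\]
Hence $\|\Xi_1\|\le Cz^{1+\delta}$.

For the other terms we use Minkowski's inequality in $q'$ and the following consequences of Lemma~\ref{lem:ker}(i):
\begin{gather*}
\|\nu X_0(\cdot,q')\|_2\le C,\qquad\|\nu(X_0-X_z)(\cdot,q')\nu\|_2\le Cz^2/\kappa',\\
\|\nu(X_0-X_z)(\cdot,q')\|_2+\|(X_0-X_z)(\cdot,q')\nu\|_2\le Cz^2\kappa'^{\,\delta-2}.
\end{gather*}
The region $|q'|\ge r_*$ contributes $O(z^2)$ to $\|\Xi_2\|$ and $\|\Xi_3\|$, since there $X_0-X_z$ has Hilbert--Schmidt norm $O(z^2)$. Below, the integrals are over $|q'|<r_*$.

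By Lemma~\ref{lem:ker}(v) and (\ref{phiz}), $\|\Xi_2\|+\|\Xi_3\|\le Cz^{2\beta}$. Moreover
\[
\|\nu\Xi_2\|+\|\nu\Xi_3\|\le Cz^2+C\int\frac{z^2}{\kappa'^2}|q'|^{2\beta-1}dq'\le Cz^{1+2\beta}.
\]
By Lemma~\ref{lem:ker}(ii) and (\ref{Fz}), $\|\Xi_4\|\le C\int|q'|^{2\beta}|F-F_z|\,dq'\le Cz^{2\beta}$. Since $F-F_z$ is even, the square bracket in $\Xi_4$ may be replaced by half the second difference in Lemma~\ref{lem:ker}(iii). With $\nu$ on both sides, that kernel has $\|\cdot\|_2$-norm at most $C|q'|$. Hence
\[
\|\nu\Xi_4\|\le C\int|q'|\,|F-F_z|\,dq'\le\frac CT\int_0^\infty\Bigl(\frac{z^2}{r^2+z^2}\Bigr)^{3/4}dr\le\frac{Cz}T .
\]
Finally, $\|\Xi_5\|\le Cz^\delta\ln T$ and
\[
\|\nu\Xi_5\|\le C\int\frac{z^2}{\kappa'}|F_z|\,dq'\le\frac{Cz^{3/2}}T\int_z^\infty s^{-3/2}ds\le\frac{Cz}T .
\]
Adding the five estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $z=z_n$, $Q=Q(z)$ and $\psi=R_zSw\phi_z$. By (\ref{sym}), $\psi\in\mathcal H_1$. Since $w\le C(1+|x|)^{-1}$, (\ref{HQ}) and Lemma~\ref{lem:resid} give
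\begin{equation}\label{r1}
\|(H+z^2)\psi\|\le C\|\nu Q\phi_z\|\le Cz/T .
\end{equation}
By (\ref{HQ}) we also have $3\langle\psi,(H+z^2)\psi\rangle=\langle\phi_z,Q\phi_z\rangle-\langle Q\phi_z,\sigma Q\phi_z\rangle$. Therefore
\begin{equation}\label{r2}
|\langle\psi,(H+z^2)\psi\rangle|\le C\|F_z\|\,\|\nu Q\phi_z\|+\|\phi_z^\circ\|\,\|Q\phi_z\|+\|Q\phi_z\|^2\le CT^{-2}.
\end{equation}

It remains to bound $\|\psi\|$ from below. Since $w(-\Delta+\kappa^2)^{-2}w\le\kappa^{-2}k(0)$ on $\hh$, (\ref{phiz}) gives
\[
\|R_zSw\phi_z^\circ\|^2\le C\int\kappa^{-2}\|\phi_z^\circ(q)\|^2dq\le Cz^{4\beta-2}.
\]
For the other part of $\psi$, (\ref{Q}) gives
\[
3\|R_zSw\iota F_z\|^2=\iint\frac{|F_z(q)\cdot\iota^*b(p)|^2}{(p^2+\kappa^2)^2}\,dp\,dq-\Bigl\langle F_z,\iota^*\frac{\partial X_z}{\partial(z^2)}\iota F_z\Bigr\rangle .
\]
The kernel in the last term is $O((q^2+q'^2)^{-1})$. It defines a bounded operator on $L^2(\R^2)$, by the Schur test with the function $1/|q|$. So that term is $O(z^{-2}T^{-2})$. In the first term we keep only $|q|<z$. There $|F_z|\ge c/(z^2T)$, because $|\ba|\to1$. By (\ref{ib}) the integral over $p$ is at least $cT|F_z(q)|^2$. So the first term is at least $cz^{-2}T^{-1}$. Altogether $\|\psi\|^2\ge cz^{-2}T^{-1}$ for large $n$.

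Since $T$ is comparable to $e^{3\pi n/4}$, the bounds (\ref{r1}) and (\ref{r2}) now give (\ref{quasi}) for $\psi_n=\psi/\|\psi\|$.
\end{proof}

\section{Spectral bound for the total number of levels}\label{sec:4}

In this section no restriction is placed on the angular momentum. When $v$ changes sign, $Q(z)$ has an infinite-dimensional negative subspace, so we first restrict it. Let $P_\pm=(1\pm\sigma)/2$ and
\[
\mathfrak g=\{\xi\in\hh:\ P_-D(0)\xi=0\},\qquad\KK_{\mathfrak g}=L^2(\R^2,dq;\mathfrak g).
\]
For $v\le0$ this is no restriction. On $\Ran P_-$ we have $P_-D(0)P_-\le-1$. So for each $\xi\in\hh$ there is a unique $\Gamma\xi\in\mathfrak g$ with $P_+\Gamma\xi=P_+\xi$, and $\Gamma$ is a bounded linear map. Note that $\Ran\iota\subset\mathfrak g$.

\begin{lemma}\label{lem:bs}
If the form of $Q(z)$ is nonnegative on a subspace of codimension $d$ in $\KK_{\mathfrak g}$, then $N_z\le d$.
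\end{lemma}

\begin{proof}
Let $\psi$ be an antisymmetric function in the domain of $H$, and let $\phi=\Gamma w\psi\in\KK_{\mathfrak g}$. Completing the square gives
\[
\langle\psi,(H_0+z^2)\psi\rangle\ge6\re\langle w\psi,\phi\rangle-9\langle\phi,wSR_zw\phi\rangle .
\]
Subtracting $3\langle w\psi,\sigma w\psi\rangle$ from both sides, we find
\[
\langle\psi,(H+z^2)\psi\rangle\ge3\langle\phi,Q(z)\phi\rangle-3\langle w\psi-\sigma\phi,\sigma(w\psi-\sigma\phi)\rangle\ge3\langle\phi,Q(z)\phi\rangle .
\]
The last step holds because $P_+(w\psi-\sigma\phi)=0$. If $N_z>d$, some nonzero $\psi$ in the spectral subspace for $(-\infty,-z^2)$ has its $\phi$ in the given subspace. Then the left side is negative and the right side is not, a contradiction.
\end{proof}

For $\phi\in\KK_{\mathfrak g}$ we again write $\phi=\iota F+\phi^\circ$. Now $F=0$ for $|q|\ge r_*$, and $\phi^\circ(q)\perp\Ran\iota$ for $|q|<r_*$.

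\begin{lemma}\label{lem:diag}
If $r_*$ is small enough, there is $c_1\in(0,1)$ such that for all $z<r_*$ and $\phi\in\KK_{\mathfrak g}$
\[
\langle\phi,D(\kappa)\phi\rangle\ge c_1\|\phi^\circ\|^2+\int\pi\kappa^2(t_\kappa-1)|F|^2dq .
\]
\end{lemma}

\begin{proof}
Let $\xi=\iota F+\xi^\circ\in\mathfrak g$ with $\xi^\circ\perp\Ran\iota$. Put $u=(-\Delta)^{-1}w\xi\in\mathcal D$, so that $wu=k(0)\xi$. Then $h[u]=\langle\xi,k(0)\xi\rangle-\langle k(0)\xi,\sigma k(0)\xi\rangle$, and hence
\[
\langle\xi,D(0)\xi\rangle=h[u]+\langle D(0)\xi,\sigma D(0)\xi\rangle\ge\|D(0)\xi\|^2\ge c\|\xi^\circ\|^2 .
\]
Here we used $h\ge0$, $P_-D(0)\xi=0$, and the fact that $D(0)$ is Fredholm with kernel $\Ran\iota$. By Lemma~\ref{lem:two} and $W\ge0$,
\[
\langle\xi,W(\kappa)\xi\rangle\ge\lambda_0(\kappa)|F|^2-C\kappa^{1+\delta}|F|\,\|\xi^\circ\| .
\]
So for $\kappa\le2r_*$, with $r_*$ small,
\[
\langle\xi,D(\kappa)\xi\rangle\ge\tfrac c2\|\xi^\circ\|^2+\pi\kappa^2(t_\kappa-1)|F|^2 .
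\]
For $\kappa\ge r_*$ it follows that $D(\kappa)\ge D(r_*)\ge c'>0$ on $\mathfrak g$. Integrate the first bound over $|q|<r_*$ and the second over $|q|\ge r_*$.
\end{proof}

To obtain a bounded remainder we measure the error terms in a norm that is weaker than the form in Lemma~\ref{lem:diag} by a power of the logarithm:
\[
\|\phi\|_z^2=\|\phi^\circ\|^2+\int\kappa^2t_\kappa^{3/4}|F|^2dq .
\]
Any exponent strictly between $1/2$ and $1$ would serve in place of $3/4$. We also put $\bA(r)=\int_{|q|<r}F\,dq$.

\begin{lemma}\label{lem:rem}
There is an integer $d_0$ with the following property. For every $z<r_*$ there is a subspace of codimension at most $d_0$ in $\KK_{\mathfrak g}$ on which $\bA(r_*)=0$ and
\[
\langle\phi,X_z\phi\rangle\le-\frac83\re\int\overline{F(q)}\cdot\frac{qq^\top}{q^2}\bA(|q|)\,dq+c_1\|\phi\|_z^2 .
\]
\end{lemma}

\begin{proof}
Impose the two conditions $\int F\,dq=0$. Then a kernel acting on $F(q')$ may be changed by any function of $q$ alone, and similarly in the other variable. We estimate the three parts of $\langle\phi,X_z\phi\rangle$ as forms in the Hilbert norm $\|\cdot\|_z$. Note that $\kappa^2t_\kappa^{3/4}\ge\max(q^2t^{3/4},\kappa^2)$ for $|q|<r_*$.

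By Lemma~\ref{lem:ker}(v), the form $\langle\phi^\circ,X_z\phi^\circ\rangle$ is the sum of a form of norm at most $c_1/2$ and a form whose Hilbert--Schmidt norm is bounded in $z$.

In $\langle\phi^\circ,X_z\iota F\rangle$ we replace the kernel by $[X_z(q,q')-X_z(q,0)]\iota$. By Lemma~\ref{lem:ker}(ii) its squared Hilbert--Schmidt norm is at most $C\int_{|q'|<r_*}|q'|^{4\beta-2}dq'<\infty$.

In $\langle\iota F,X_z\iota F\rangle$ we subtract $\mathcal E(q,0)+\mathcal E(0,q')$ from the kernel. By Lemma~\ref{lem:ker}(i),(iv) and the explicit form of $\Xh$, the result for $|q'|<|q|$ is
\[
-\frac43\,\frac{qq^\top}{q^2}+O\Bigl(\frac{|q'|}{|q|}+|q'|^\delta+\frac{z^2}{\kappa\kappa'}\Bigr).
\]
For $|q|<|q'|$ the kernel is determined by Hermitian symmetry. The first term gives the integral in the statement. Up to constants, the squared Hilbert--Schmidt norms of the three errors are bounded by
\[
\iint_{t,t'>t_*}\frac{e^{-2|t-t'|}}{(tt')^{3/4}}\,dt\,dt',\qquad\iint_{t,t'>t_*}e^{-\delta(t+t')}dt\,dt',\qquad\Bigl(\int\frac{z^2}{\kappa^4}\,dq\Bigr)^2 .
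\]
All three are finite and independent of $z$.

The total remainder is thus a form of norm at most $c_1/2$ plus a form of Hilbert--Schmidt norm at most $C_1$. The latter has at most $4C_1^2/c_1^2$ singular values above $c_1/2$. Imposing orthogonality to the corresponding singular vectors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Let $\omega=\pi\kappa^2(t_\kappa-t_\kappa^{3/4})$, a positive function of $|q|<r_*$. Since $t_\kappa\ge2$, we have $\pi\kappa^2(t_\kappa-1)-\kappa^2t_\kappa^{3/4}\ge\omega$. Write $qq^\top/q^2=(1+\Sigma(q))/2$, where $\Sigma(q)$ is an orthogonal matrix whose mean over each circle is zero. On the subspace of Lemma~\ref{lem:rem},
\[
2\re\int\overline{F(q)}\cdot\bA(|q|)\,dq=|\bA(r_*)|^2=0 .
\]
So on this subspace Lemmas~\ref{lem:diag} and \ref{lem:rem} give
\[
\langle\phi,Q(z)\phi\rangle\ge\int_{|q|<r_*}\Bigl[\omega|F|^2+\frac43\re\overline{F}\cdot\Sigma\bA\Bigr]dq .
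\]
Let $F_0(|q|)$ be the angular mean of $F$. In the second term we may replace $F$ by $F-F_0$. In the first we may replace $|F|^2$ by $|F_0|^2+|F-F_0|^2$. Minimizing pointwise over $F-F_0$ yields
\[
\langle\phi,Q(z)\phi\rangle\ge\int_{|q|<r_*}\Bigl[\omega|F_0|^2-\frac4{9\omega}|\bA|^2\Bigr]dq=\int_0^{s_*}\Bigl[\Bigl|\frac{d\bA}{ds}\Bigr|^2-\frac49|\bA|^2\Bigr]ds .
\]
Here we introduced the variable $s(r)=\int_{|q|<r}dq/\omega$, in which $d\bA/ds=\omega F_0$, and $s_*=s(r_*)$. We have
\[
s_*\le2\int_2^T\frac{d\tau}{\tau-\tau^{3/4}}\le2\ln T+C .
\]
The function $\bA$ has two components and vanishes at both ends of $[0,s_*]$. The form on the right is nonnegative if both components are orthogonal to $\sin(\pi js/s_*)$ for all integers $1\le j<2s_*/(3\pi)$. These are at most $4s_*/(3\pi)$ further linear conditions on $\phi$. By Lemma~\ref{lem:bs},
\[
N_z\le d_0+\frac{4s_*}{3\pi}\le\frac8{3\pi}\ln T+C .\qedhere
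\]
\end{proof}

\end{document}
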